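\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Recurrence of circle packed triangulations of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every circle packing of an infinite planar triangulation an explicit random walk on its tangency points, and show that it is recurrent exactly when the accumulation points of the packing form a polar set. For bounded degrees this is the theorem of Gurel-Gurevich, Nachmias and Souto. We also show that Dubejko's walk, which Gurel-Gurevich and Seidel proved recurrent in the polar case, does not satisfy the converse: it is transient if the accumulation set has dimension above $2/3$, but can be recurrent at dimension $2/3$. No other weights of the same local form do better.
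\end{abstract}

\maketitle

\section{Introduction}

A {\bf circle packing} is a family $P=\{C_v\}_{v\in V}$ of circles in the plane bounding discs with disjoint interiors. Joining tangent circles gives a graph $G=(V,E)$. We call $P$ a {\bf packed triangulation} if $G$ is infinite and locally finite and the segments between the centres of tangent circles triangulate a domain $S\subset\R^2$, the {\bf carrier}. The graph may have any number of ends. The boundary of $S$ is the set $A$ of {\bf accumulation points} of $P$, and $A$ is {\bf polar} if planar Brownian motion almost surely never hits it.

He and Schramm \cite{HS} discovered that the carrier detects recurrence of the simple random walk when $G$ has one end and bounded degrees. Gurel-Gurevich, Nachmias and Souto \cite{GNS} removed the first assumption: a packed triangulation of bounded degree is recurrent if and only if $A$ is polar. Hutchcroft \cite{H} refined this, again for bounded degrees. Without a degree bound the statement is false (see \cite[Chapter 4]{N}), so the walk has to be changed. Gurel-Gurevich and Seidel \cite{GS} suggested that weights introduced by Dubejko \cite{Du} might restore the equivalence, and proved one implication: if $A$ is polar, then Dubejko's walk is recurrent. In this paper we find a walk for which the full equivalence holds, and we show that Dubejko's is not such a walk.

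Write $r_v$ for the radius of $C_v$ and $r_f$ for the inradius of a face $f$. For an edge $e=uv$ lying between the faces $f$ and $f'$, let $p_e$ be the point where $C_u$ touches $C_v$, and put
$$ s_e=r_f+r_{f'}\,,\qquad \ell_e=\min\{r_u,r_v,s_e\}\,. $$
The {\bf tangency walk} is the reversible random walk on $E$ in which two distinct edges with a common endpoint are joined with conductance
$$ c(e,e')=\frac{\ell_e\,\ell_{e'}}{\big(\ell_e+\ell_{e'}+|p_e-p_{e'}|\big)^2}\,. $$
Thus each step goes from one tangency point to another on the same circle.

\begin{theorem}\label{main}
The tangency walk on a packed triangulation is recurrent if and only if the set of accumulation points is polar.
\end{theorem}

When the degrees are bounded, the ring lemma \cite{RS} bounds these conductances above and below, and the line graph of $G$ is roughly isometric to $G$. The tangency walk then has the same type as the simple random walk \cite[Section 2.6]{LP}, and Theorem \ref{main} becomes the main theorem of \cite{GNS}.

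\subsection{Extensions}
One would prefer a walk on the vertices of $G$. {\bf Dubejko's walk} gives the edge $e=uv$ conductance $s_e/(r_u+r_v)$. It is known to be transient when the carrier is bounded \cite[Section 3]{GS}. Much less is needed. Below, $\dim$ is Hausdorff dimension.

\begin{theorem}\label{vertex}
For every packed triangulation the following hold.
\begin{itemize}
\item[(a)] If $A$ is not polar, then the simple random walk is transient.
\item[(b)] If $\dim A>2/3$, then Dubejko's walk is transient.
\end{itemize}
\end{theorem}

Part (a), which for one-ended graphs is in \cite{HS}, is a by-product of the proof of Theorem \ref{main}. The constant in (b) is sharp, and changing the formula for the weights does not help. A {\bf local rule} is a function $\Phi:(0,\infty)^4\to(0,\infty)$ which is homogeneous of degree $0$, is symmetric in its first two and in its last two variables, and changes by a bounded factor when its variables are multiplied by numbers in $[1/2,2]$. The {\bf $\Phi$-walk} gives an edge $uv$ with faces $uvx$ and $uvy$ conductance $\Phi(r_u,r_v,r_x,r_y)$. The simple random walk and Dubejko's walk both have this form.

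\begin{theorem}\label{sharp}
Let $\Phi$ be a local rule whose walk is recurrent on every packed triangulation with $A$ polar. Then there is a packed triangulation with $\dim A=2/3$ on which the $\Phi$-walk is recurrent.
\end{theorem}

Sets of positive dimension are not polar, so no local rule can replace the tangency walk in Theorem \ref{main}. By \cite{GS}, Theorem \ref{sharp} applies to Dubejko's weights. Hence the converse of the theorem of Gurel-Gurevich and Seidel is false, and $2/3$ is the exact threshold for it. We make no claim about vertex walks whose weights depend on more than the four circles around an edge.

\subsection{About the proofs}
A large disc with many small neighbours conducts between points of its boundary according to the kernel $|\xi-\eta|^{-2}$ of Douglas's formula \cite{Do}. The tangency walk is a discretization of this kernel. To prove recurrence we average a test function, as in \cite{GNS,GS}. To prove transience we use the method of random paths \cite[Chapter 2]{LP}: we follow a random segment aimed at $A$ and cross each disc through a hierarchy of dyadic arcs, in the spirit of the comparison between trees and logarithmic capacity in \cite{BP}. The substitute for the ring lemma is Lemma \ref{flower}, which says that small tangency points are never isolated.

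Dubejko's walk makes almost no use of the interior of a large disc. To reach depth $\theta$ in the cusp between two large discs it must travel along the cusp, against resistance $1/\theta$ rather than $\log(1/\theta)$. There is room for $M$ cusps of size $M^{-1/2}$, and together they block the walk once $\theta\ll 1/M$. This leaves $M$ pieces of diameter $M^{-3/2}$, which explains the exponent $2/3$.

\section{The Proofs}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$, and $X\asymp Y$ if also $Y\lesssim X$. The open ball is $B(z,t)$. The closed disc bounded by $C_v$ is $D_v$, and its centre is $z_v$.

\subsection{Recurrence and polarity}
The energy of a function $a$ on a network is the sum over edges $\cE(a)=\sum c(x,y)(a(x)-a(y))^2$. We use two groups of classical facts. For the first see \cite[Chapter 2]{LP}, and for the second see \cite{Ca,Gr,MP}.

\begin{proposition}\label{network}
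Let $K$ be a finite nonempty set of vertices of a connected, locally finite network. The network is recurrent if and only if there are finitely supported functions with values in $[0,1]$, equal to $1$ on $K$, of arbitrarily small energy. It is transient if and only if it carries a unit flow to infinity of finite energy.
\end{proposition}

\begin{proposition}\label{potential}
\begin{itemize}
\item[(i)] If $A$ is polar and $K\subset S$ is compact, there are Lipschitz functions $\phi$ with compact support in $S$, equal to $1$ on $K$, with $\int|\nabla\phi|^2$ arbitrarily small.
\item[(ii)] If $A$ is not polar, there is a probability measure $\mu$ with compact support in $A$ and $\iint\log^+(1/|\xi-\eta|)\,d\mu(\xi)d\mu(\eta)<\infty$.
\item[(iii)] If $\dim A>\sigma>0$, we may take $\mu$ with $\mu(B(z,t))\lesssim t^\sigma$. Conversely, a set carrying such a measure has dimension at least $\sigma$.
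\item[(iv)] A compact set which has covers by balls of radii $t_i<1$ with $\sum 1/\log(1/t_i)$ arbitrarily small is polar.
\end{itemize}
\end{proposition}

For a ball $B$ we have $\int_B|z-\xi|^{-1}|z-\eta|^{-1}dz\le C_B(1+\log^+(1/|\xi-\eta|))$. Hence for $\mu$ as in (ii) or (iii),
\begin{equation}\label{h}
h(z):=\int\frac{d\mu(\xi)}{|z-\xi|}\quad\hbox{is locally square integrable.}
\end{equation}

\subsection{The neighbours of a circle}
The {\bf interstice} of a face $f=uvx$ is the closed curvilinear triangle between its three circles. Let $I_{u,f}$ be its side on $C_u$. Heron's formula gives $r_f^2=r_ur_vr_x/(r_u+r_v+r_x)\le r_ur_v$. The arc $I_{u,f}$ subtends the angle $2\arctan(r_f/r_u)<\pi$, so $|I_{u,f}|\le 2r_f$ and
\begin{equation}\label{chord}
\sqrt2\,\min\{r_u,r_f\}\le \hbox{chord of }I_{u,f}\le 2\min\{r_u,r_f\}\,.
\end{equation}
In particular, for an edge $e\ni u$ with faces $f,f'$ we can fix an arc $J_{u,e}$ of length $\ell_e$ with $p_e\in J_{u,e}\subset I_{u,f}\cup I_{u,f'}$. Almost every point of $C_u$ lies in at most two of these arcs.

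For an arc $J\subset C_u$, let $W(J)$ be the set of points of $D_u$ which project radially into $J$ and whose distance from $C_u$ is between $|J|/20$ and $|J|/10$. It has area $\asymp|J|^2$ and lies within distance $2|J|$ of every point of $J$.

For $F\subset E$ put $\ell(F)=\sum_{e\in F}\ell_e$, and for $p\in C_u$ put
$$ N_u(p,t)=\{e\ni u:\ |p_e-p|\le t,\ \ell_e\le t\}\,. $$

\begin{lemma}\label{flower}
We always have $\ell(N_u(p,t))\lesssim t$. If $N_u(p,t)\neq\emptyset$ and $t\le2\pi r_u$, then $\ell(N_u(p,41t))\ge t/2\pi$.
\end{lemma}

\begin{proof}
The arcs $J_{u,e}$ with $e\in N_u(p,t)$ lie within distance $2t$ of $p$, which gives the upper bound.

List the edges $e_i=uv_i$ in cyclic order, with $e_0\in N_u(p,t)$. Put $p_i=p_{e_i}$ and $d_i=2r_ur_{v_i}/(r_u+r_{v_i})$. Since $|z_{v_i}-z_{v_j}|\ge r_{v_i}+r_{v_j}$, the law of cosines gives
\begin{equation}\label{cos}
|p_i-p_j|\ge\sqrt{d_id_j}\quad\hbox{for } i\ne j,\qquad L_i:=|p_i-p_{i+1}|=\sqrt{d_id_{i+1}}\,.
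\end{equation}
Let $\lambda_i=\min\{d_i,\max\{L_{i-1},L_i\}\}$. By \eqref{chord}, $\ell_{e_i}/2\le\lambda_i\le2\ell_{e_i}$. By considering the larger of $d_i$ and $d_{i+1}$ we see that $L_i\le\max\{\lambda_i,\lambda_{i+1}\}$. Also $\sum L_i\ge4r_u$, because the chords subtend angles less than $\pi$. Hence $\sum\lambda_i\ge2r_u$. If $t\ge r_u/4$, then $N_u(p,41t)$ contains every $e_i$ and we are done.

Assume $t<r_u/4$ and put $\tau=2t$, so that $\lambda_0\le\tau$. Take the maximal run $j,\dots,k$ of consecutive indices which contains $0$ and on which $\lambda_i\le9\tau$. Suppose that $\lambda_j+\dots+\lambda_k\ge\tau$. Then some sub-run containing $0$ has sum in $[\tau,10\tau]$. Its points are within $20\tau$ of $p_0$, so its edges belong to $N_u(p,41t)$, and their $\ell$-mass is at least $t$, as required.

Suppose instead that $\lambda_j+\dots+\lambda_k<\tau$. Then the run is not the whole cycle, and $d_{j-1},d_{k+1}>9\tau$. Since $\tau>\lambda_j\ge\min\{d_j,d_{j-1}\}$, we have $d_j<\tau$, and similarly $d_k<\tau$. Therefore
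$$ L_{j-1}+\dots+L_k\le\sqrt{\tau d_{j-1}}+2\tau+\sqrt{\tau d_{k+1}}<\tfrac89\sqrt{d_{j-1}d_{k+1}}\,. $$
If $e_{j-1}\ne e_{k+1}$, this contradicts \eqref{cos}. If $e_{j-1}=e_{k+1}$, it contradicts $\sum L_i\ge4r_u>d_{j-1}$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{vertex}(a)}
Assume first that $A$ is polar. Fix an edge $e_0$, take $\phi$ from Proposition \ref{potential}(i) equal to $1$ on the two discs of $e_0$, and extend it by zero. For $e=uv$, let $a_u(e)$ be the mean of $\phi$ over $J_{u,e}$, and let $a(e)=(a_u(e)+a_v(e))/2$. Then $a$ has finite support and $a(e_0)=1$.

Points of $J_{u,e}$ and $J_{u,e'}$ are at distance at most $\ell_e+\ell_{e'}+|p_e-p_{e'}|$. By Jensen's inequality, and then Douglas's formula with Dirichlet's principle,
$$ \sum_{e,e'\ni u}c(e,e')\big(a_u(e)-a_u(e')\big)^2\le4\int_{C_u}\!\int_{C_u}\frac{|\phi(\xi)-\phi(\eta)|^2}{|\xi-\eta|^2}\,|d\xi||d\eta|\lesssim\int_{D_u}|\nabla\phi|^2 . $$
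The upper bound of Lemma \ref{flower}, applied at the scales $2^k\ell_e$, shows that $\sum_{e'}c(e,e')\lesssim1$. Consequently
$$ \cE(a)\lesssim\int|\nabla\phi|^2+\sum_{e=uv}\big(a_u(e)-a_v(e)\big)^2 . $$
Compare $a_u(e)$ and $a_v(e)$ with the mean of $\phi$ over $B(p_e,2\ell_e)$. The $L^1$ trace and Poincar\'e inequalities \cite{Ma} give
$$ |a_u(e)-a_v(e)|\lesssim\frac1{\ell_e}\int_{B(p_e,2\ell_e)}|\nabla\phi|\lesssim\ell_e\inf_{W(J_{u,e})}\mathcal M|\nabla\phi|\,, $$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The sets $W(J_{u,e})$ have bounded overlap and $\mathcal M$ is bounded on $L^2$. Hence $\cE(a)\lesssim\int|\nabla\phi|^2$, and the tangency walk is recurrent.

\medskip
Now assume that $A$ is not polar. Take $\mu$ from Proposition \ref{potential}(ii) and fix a vertex $o$. Constants may depend on both. Let $\gamma$ be the segment from a uniform point of $D_o$ to an independent point $\xi$ with law $\mu$. Given $\xi$, the direction of $\gamma$ has bounded density, so
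\begin{equation}\label{hit}
\prob\big(\gamma\cap B(p,t)\ne\emptyset\big)\lesssim\int\frac{t}{t+|p-\xi|}\,d\mu(\xi)\,.
\end{equation}
Almost surely $\gamma$ avoids all tangency points and is tangent to no circle. Before it first hits $A$, it crosses an infinite sequence of distinct discs $D_{v_0}=D_o,D_{v_1},\dots$, separated by interstices. Thus $e_i=v_{i-1}v_i$ is an edge. When $\gamma$ crosses the $i$th interstice it meets the side lying on the smaller of the two circles. By \eqref{chord}, it therefore comes within $2\ell_{e_i}$ of $p_{e_i}$.

Divide every circle into dyadic arcs by repeated halving, and let $p_J$ be the midpoint of the arc $J$. Let $\mathcal J$ be the set of dyadic arcs on those circles whose discs meet the convex hull of $D_o\cup\operatorname{supp}\mu$. These discs have bounded union, since only finitely many of them have radius above $1$. Put $\pi(J)=\prob(\gamma\cap B(p_J,3|J|)\neq\emptyset)$. By \eqref{hit}, $\pi(J)\lesssim|J|\inf_{W(J)}h$. The sets $W(J)$, $J\in\mathcal J$, have disjoint interiors, so \eqref{h} gives
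\begin{equation}\label{pi}
\sum_{J\in\mathcal J}\pi(J)^2<\infty\,.
\end{equation}

For $e\ni u$, let $Q_u(e)$ be the shortest dyadic arc of $C_u$ which contains $p_e$ and has length at least $\ell_e$. Call a dyadic arc $J\subset C_u$ {\bf active} if it contains some $Q_u(e)$, and then put $N(J)=N_u(p_J,100|J|)$. By Lemma \ref{flower}, $\ell(N(J))\asymp|J|$. Moreover $N(J)\subset N(J')$ when $J'$ is the parent of $J$.

Let $a:E\to\R$ have finite support and equal $1$ on the edges at $o$. For active $J$, let $\bar a(J)$ be the $\ell$-weighted mean of $a$ over $N(J)$, and define $\omega(J)\ge0$ by
$$ \omega(J)^2=\frac1{|J|^2}\sum_{e,e'\in N(J)}\ell_e\ell_{e'}\big(a(e)-a(e')\big)^2 . $$
Put $\omega(J)=0$ for the other arcs. A pair $e,e'$ lies in $N(J)$ only if $|J|\gtrsim\ell_e+\ell_{e'}+|p_e-p_{e'}|$, and does so for boundedly many $J$ of each length. Summing a geometric series gives
\begin{equation}\label{omega}
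\sum_J\omega(J)^2\lesssim\cE(a)\,.
\end{equation}
By Cauchy--Schwarz, the weighted means of $a$ over two subsets of $N(J)$ of mass $\gtrsim|J|$ differ by $O(\omega(J))$. Apply this to $\{e\}\subset N(Q_u(e))$, and then to each ancestor of $Q_u(e)$. We obtain
$$ |a(e)-\bar a(C_u)|\lesssim\sum_{J\supseteq Q_u(e)}\omega(J)\,. $$
The edges $e_i$ and $e_{i+1}$ share the vertex $v_i$, and the $v_i$ are distinct. Also $\gamma$ meets $B(p_J,3|J|)$ whenever $J$ contains $Q_{v_i}(e_i)$ or $Q_{v_i}(e_{i+1})$. Hence
$$ 1=\sum_{i\ge1}\big(a(e_i)-a(e_{i+1})\big)\lesssim\sum_{J\in\mathcal J}\omega(J)\,\mathbf 1\{\gamma\cap B(p_J,3|J|)\ne\emptyset\}\,. $$
Taking expectations and using Cauchy--Schwarz, \eqref{pi} and \eqref{omega}, we get $\cE(a)\gtrsim1$. So the tangency walk is transient, and Theorem \ref{main} is proved.

For Theorem \ref{vertex}(a), note that the path $v_0,v_1,\dots$ uses the edge $e=uv$ with probability at most $\pi(Q_u(e))$. By Lemma \ref{flower}, each arc equals $Q_u(e)$ for boundedly many $e$. By \eqref{pi}, the average of the unit flows along these paths has finite energy for unit conductances. \qed

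\subsection{Proof of Theorem \ref{vertex}(b)}
We begin with a geometric observation.

\begin{lemma}\label{three}
If two discs $D_u,D_v$ of the packing have radii at least $10t$ and are within distance $t$ of a point $\xi$, then the angle $z_u\xi z_v$ exceeds $2\pi/3$. In particular there cannot be three such discs.
\end{lemma}

\begin{proof}
Let $X=|\xi-z_u|$, $Y=|\xi-z_v|$ and $Z=|z_u-z_v|$. Since $Z\ge r_u+r_v$, we have $X,Y\ge9t$ and $Z\ge X+Y-2t$. So the angle $\psi$ satisfies $1+\cos\psi=((X+Y)^2-Z^2)/2XY\le2t(1/X+1/Y)\le4/9$.
\end{proof}

Take $\sigma\in(2/3,\dim A)$ and $\mu$ from Proposition \ref{potential}(iii). After restricting and normalizing $\mu$, we may assume that its support lies in $B(\xi_0,1/2)$ for some $\xi_0\in A$. Choose $o$ with $D_o\subset B(\xi_0,1/2)$, and let $T\ge1$ bound the radii of the discs meeting $B(\xi_0,2)$. Constants may depend on these choices. Let $b:V\to[0,1]$ have finite support and $b(o)=1$. We must show that $\cE(b)\gtrsim1$ for Dubejko's conductances $c(e)$.

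Define $\tilde b$ to be $b(v)$ on $D_v$, the value of $b$ at a smallest bounding circle on each interstice, and $0$ outside $S$. This function is piecewise constant, has compact support in $S$, and jumps only across circles. Put
$$ \cE_u=\sum_{v\sim u}c(uv)(b(u)-b(v))^2,\qquad g=\sum_u r_u^{-1}\cE_u^{1/2}\,\mathbf 1_{D_u}\,, $$
so that $\|g\|_2^2=2\pi\cE(b)$. The total variation of $\tilde b$ on $C_u$ is at most $2\sum s_{uv}|b(u)-b(v)|$, the sum being over neighbours with $r_v\le r_u$. The faces of such edges satisfy $r_f\le r_u$, hence $r_f\le|I_{u,f}|$ by \eqref{chord}. Thus $\sum s_{uv}\le4\pi r_u$. Since also $s_{uv}\le2r_uc(uv)$, Cauchy--Schwarz gives
\begin{equation}\label{tv}
|\nabla\tilde b|(C_u)\lesssim r_u\cE_u^{1/2}\asymp\int_{D_u}g\,.
\end{equation}

Fix $\xi\in\operatorname{supp}\mu$. Say that $D_v$ is {\bf big} at scale $t$ if $\dist(\xi,D_v)<t<r_v/10$. Let $U_t$ be $B(\xi,t)$ minus the big discs; it increases with $t$. By Lemma \ref{three} at most two discs are big at any scale. Call $t$ {\bf good} if at most one is. In that case $U_t$ is star-shaped with respect to a ball of radius $t/4$, centred at distance $t/2$ from $\xi$ in the direction away from the big disc, if there is one. Every circle meeting $U_t$ has radius at most $10t$. Write $m(U)$ for the mean of $\tilde b$ over $U$. The $L^1$ Poincar\'e inequality \cite{Ma} and \eqref{tv} show that for good $t$, and for $U\subset U_t$ of area $\gtrsim t^2$,
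\begin{equation}\label{poincare}
|m(U)-m(U_t)|\lesssim F(\xi,t):=\frac1t\int_{B(\xi,21t)}g\,.
\end{equation}

The remaining scales form disjoint open {\bf bad intervals}. On each of them a fixed pair $D_u,D_v$ is big. The interval is $(t',t'')$, where $t'>0$ is the larger of the two distances from $\xi$, $t''=\rho/10$, and $\rho=\min\{r_u,r_v\}$. Both endpoints are good, and no disc other than $D_u,D_v$ is big at either of them. Let $q$ be the point of the segment $z_uz_v$ equidistant from the two discs.

\begin{lemma}\label{neck}
There is a constant $C$ such that for every bad interval
$$ |m(U_{t'})-m(U_{t''})|\lesssim F(\xi,t')+F(\xi,t'')+\sum_{w}\Big(\frac\rho w\Big)^{1/4}\|g\|_{L^2(B(q,C\rho))}\,\mathbf 1\{|\xi-q|\le C\sqrt{\rho w}\}\,, $$
where $w$ runs over the numbers $2^k\le\rho$, $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $H$ be the curve of points $z$ whose distances from $D_u$ and $D_v$ have a common value $\delta(z)\le\rho/10$. Its tangent at $z$ bisects the angle $z_uzz_v$. By Lemma \ref{three}, $H$ is therefore a $1$-Lipschitz graph over the direction perpendicular to $z_uz_v$. The function $\delta$ increases as we move away from $q$. The triangle $z_uzz_v$ has sides $r_u+\delta(z)$, $r_v+\delta(z)$ and $r_u+r_v+2\delta(q)$, and computing its height by Heron's formula gives
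\begin{equation}\label{parabola}
|z-q|^2\asymp\rho\,(\delta(z)-\delta(q))\,.
\end{equation}
The ball $B_z=B(z,\delta(z))$ misses $D_u$ and $D_v$. By Lemma \ref{three}, every disc which meets it has radius less than $10\delta(z)$. So \eqref{poincare} also holds with $B_z$ in place of $U_t$ and $F(z,\delta(z))$ on the right.

Say $\dist(\xi,D_v)=t'$, and move from $\xi$ towards $z_v$. The distance to $D_v$ decreases at rate $1$, while by Lemma \ref{three} and convexity the distance to $D_u$ increases at rate at least $1/2$. We thus reach a point $z'\in H$ with $\delta(z')\ge t'/3$ and $|z'-\xi|+\delta(z')=t'$. In particular $B_{z'}\subset U_{t'}$. Continue along $H$ away from $q$, up to the first point $z''$ with $|z''-\xi|+\delta(z'')=t''$. Then $B_{z''}\subset U_{t''}$. By \eqref{parabola},
$$ t''\le|z''-q|+|q-z'|+t'+\delta(z'')\lesssim\sqrt{\rho\,\delta(z'')}\,, $$
so $\delta(z'')\gtrsim t''$. By \eqref{poincare}, it remains only to compare $m(B_{z'})$ with $m(B_{z''})$.

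Go from $z'$ to $z''$ through points $y_i\in H$, making steps of arc length $\delta(y_i)/2$, the last one possibly shorter. Both $B_{y_i}$ and $B_{y_{i+1}}$ contain $B(y_i,\delta(y_i)/2)$, and their radii are comparable. Hence
$$ |m(B_{z'})-m(B_{z''})|\lesssim\sum_iF(y_i,\delta(y_i))\lesssim\sum_i\|g\|_{L^2(B(y_i,21\delta(y_i)))}\,. $$
By \eqref{parabola}, there are $O(\sqrt{\rho/w})$ indices with $\delta(y_i)\in(w/2,w]$. The corresponding balls have bounded overlap and lie in $B(q,C\rho)$. Such indices exist only if $w\ge\delta(z')$, and then $|\xi-q|\le t'+|z'-q|\lesssim\sqrt{\rho w}$. Now apply Cauchy--Schwarz for each $w$.
\end{proof}

Consider the scales $1,1/2,1/4,\dots$, and replace each one that lies in a bad interval by the two endpoints of that interval. We get a sequence of good scales decreasing to $0$, with boundedly many in each range $[t,2t]$. Consecutive terms either have ratio at most $2$ or bound a bad interval. The first term $t$ lies in $[1,T]$, so $m(U_t)\ge r_o^2/T^2$. For small $t$ we have $m(U_t)=0$. Summing \eqref{poincare} and Lemma \ref{neck} along the sequence gives
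$$ 1\lesssim\int_{B(\xi,21T)}\frac{g(z)\,dz}{|z-\xi|}+\sum_{\{u,v\}}\sum_w\Big(\frac\rho w\Big)^{1/4}\|g\|_{L^2(B(q,C\rho))}\,\mathbf 1\{|\xi-q|\le C\sqrt{\rho w}\}\,. $$
Here we may let $\{u,v\}$ range over all pairs of discs which meet $B(\xi_0,2)$ and are within distance $\rho=\min\{r_u,r_v\}$ of each other. This family does not depend on $\xi$.

Integrate with respect to $\mu$. By \eqref{h}, the first term contributes $O(\|g\|_2)$. For the second, fix dyadic numbers $w\le R\le2T$ and consider the pairs with $\rho\in(R/2,R]$. By an area count there are $O(R^{-2})$ of them, and their balls $B(q,CR)$ have bounded overlap. So the masses $\mu_{uv}=\mu(B(q,C\sqrt{Rw}))$ satisfy $\sum\mu_{uv}\lesssim1$ and
$$ \sum\mu_{uv}^2\le\Big(\sum\mu_{uv}\Big)^{1/2}\Big(\sum\mu_{uv}^3\Big)^{1/2}\lesssim R^{-1}(Rw)^{3\sigma/4}. $$
By Cauchy--Schwarz, the contribution of $(R,w)$ is at most a constant times
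$$ \Big(\frac Rw\Big)^{1/4}\Big(\sum\mu_{uv}^2\Big)^{1/2}\|g\|_2\lesssim(Rw)^{(3\sigma-2)/8}\,\|g\|_2\,. $$
This is summable because $\sigma>2/3$. Hence $1\lesssim\|g\|_2^2=2\pi\cE(b)$. \qed

\subsection{Proof of Theorem \ref{sharp}}
All our examples start from the hexagonal packing of the plane and repeatedly fill interstices. The next lemma lets us prescribe only part of a filling. Its proof is a variant of Brooks's procedure for quadrilaterals \cite{Br}.

\begin{lemma}\label{fill}
Suppose that finitely many discs with disjoint interiors are placed in an interstice. One can add discs inside the interstice so that all gaps are triangular, every circle has finitely many neighbours, and there are finitely many accumulation points, none on a circle. Gaps which were already triangular are left empty.
\end{lemma}

\begin{proof}
A region bounded by finitely many circular arcs can be packed with finitely many discs so that every remaining gap has three or four sides \cite{BMR}. Do this to the non-triangular gaps, and consider a gap with four sides. Take the older circle from each pair of opposite sides, breaking ties arbitrarily. Grow a disc tangent to these two circles from their common corner until it touches a third side. Either only triangular gaps remain, or there remain two triangular gaps and a quadrilateral in which the new disc has replaced one of the two chosen circles. In the second case, repeat.

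Suppose the process never stops. If a pair of opposite circles persisted forever, all later discs would touch two fixed disjoint arcs and would have radii bounded below, which is impossible. So every circle is eventually replaced, and has finitely many neighbours. The radii tend to $0$, so the quadrilaterals shrink to a single point, which lies on no circle.
\end{proof}

From now on constants may depend on $\Phi$. For $0<r\le1$ put
$$ \alpha(r)=\Phi(r,r,r,1),\qquad\beta(r)=\Phi(r,1,r,r)\,. $$
Along a row of circles of radius $\asymp r$ resting on a unit circle, with another such row on top, the edges of the row have conductance $\asymp\alpha(r)$, and the edges to the unit circle have conductance $\asymp\beta(r)$.

\begin{lemma}\label{necessary}
Under the hypothesis of Theorem \ref{sharp}, $\sup_r\beta(r)/r<\infty$ and $\liminf_{r\to0}r\alpha(r)=0$.
\end{lemma}

\begin{proof}
Suppose not. Call an interstice regular if its three radii are within a factor $10$ of each other. We claim that, given $\eps>0$ and a regular interstice with a marked circle $x$, we can fill it leaving finitely many regular interstices, the children, with the following properties.
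\begin{itemize}
\item The children are bounded by new circles and lie in a ball of radius $\eps$. Each has a marked circle.
\item There is a unit flow of energy $O(1)$ from $x$ to these marked circles, of which each child is allotted at most $1/2$.
\item The flow uses only new edges which are not edges of the children. Later fillings therefore do not change its energy.
\end{itemize}

Suppose first that $\beta(r)/r$ is unbounded. Choose $r$ with both $r$ and $r/\beta(r)$ very small, and put $n=2\lceil1/\beta(r)\rceil$. Take three rows of the hexagonal packing, with $n+4$ discs each, resting on a line. Place a M\"obius image of them along the side on $C_x$, with radii $\asymp rr_x$. It has diameter $O(nrr_x)$, which is as small as we like. Send flow $1/n$ from $x$ to each of the $n$ middle discs of the first row, and from there to distinct discs of the second row. Mark each of these, and give it its own child between the second and third rows. The energy is $O(1/(n\beta(r))+1/n)=O(1)$. Finish the filling by Lemma \ref{fill}.

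Otherwise $\alpha(r)\gtrsim1/r$ on $(0,1]$. Name the three circles $u$, $w_0=x$ and $w_1$, and inscribe $w_{k+1}$ in the interstice of $u,w_{k-1},w_k$. If $u$ were a line and $w_0,w_1$ equal, the radii would be proportional to the inverse squares of the Fibonacci numbers. Our configuration is a M\"obius image of that one with bounded distortion. So, with $\varphi$ the golden ratio, $r_{w_k}\asymp\varphi^{-2k}r_u$ and $r_{w_k}/r_{w_{k+2}}\to\varphi^4<10$. The edge $w_kw_{k+2}$ has opposite vertices $w_{k+1}$ and $u$, so its conductance is $\asymp\alpha(\varphi^{-2k})\gtrsim\varphi^{2k}$. Stop at $w_{2n+2}$ for large $n$, and send the flow along $w_0,w_2,\dots,w_{2n}$. The children are $w_{2n-1}w_{2n}w_{2n+1}$ and $w_{2n}w_{2n+1}w_{2n+2}$, both marked at $w_{2n}$. This proves the claim.

Now iterate, starting from one interstice of the hexagonal packing, and concatenate the flows. The amounts entering the interstices of generation $j\ge0$ sum to $1$ and are each at most $2^{-j}$. So the total energy is $O(\sum2^{-j})$ and the walk is transient. If generation $j$ has $M_j$ interstices, fill them using an $\eps$ with $M_j/\log(1/\eps)\le2^{-j}$. By Proposition \ref{potential}(iv), $A$ is the union of a polar set and a countable set, hence polar. This contradicts the hypothesis.
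\end{proof}

We now build the example. Its $j$th generation consists of $M_j$ interstices, each bounded by three circles of radius $\rho_j$. We begin with one interstice of the hexagonal packing, so $M_1=1$. Put $\theta=\theta_j=1/(100jM_j)$. All interstices of generation $j$ are filled in the same way, which we describe in units where $\rho_j=1$.

Let two of the circles, $u$ and $v$, have centres $\pm i$, with the interstice to the right of $0$. The map $\zeta=1/z$ sends their exterior to the strip $|\operatorname{Im}\zeta|<1/2$. Fill the part $1/4\le\theta\operatorname{Re}\zeta\le4$ of the strip with $m$ horizontal rows of a hexagonal packing, the extreme rows being tangent to the two lines, and map back. The resulting {\bf row discs} lie at distance $\asymp\theta$ from $0$ and have radii $\asymp r:=\theta^2/m$. By Lemma \ref{necessary} we can choose $m\ge100$ so that $r\alpha(r)\lesssim\theta^2$.

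Fix two adjacent rows in the middle of the strip. The interstices between them with $2/3\le\theta\operatorname{Re}\zeta\le3/2$ are the {\bf sites}. There are $\asymp\theta/r$ sites, and each contains a ball of radius $\asymp r$. Return to the original units. In each such ball place a copy of one piece of hexagonal packing with discs of radius $\rho_{j+1}$ and with $\asymp(r\rho_j/\rho_{j+1})^2$ interstices. These interstices form generation $j+1$. For small $\rho_{j+1}$ the quantity $M_{j+1}\rho_{j+1}^2$ is bounded below independently of $\rho_{j+1}$, so we may require
\begin{equation}\label{choice}
\rho_{j+1}\le e^{-j}\rho_j\qquad\hbox{and}\qquad M_{j+1}\rho_{j+1}^2\ge\rho_{j+1}^{1/j}\,.
\end{equation}
Complete the filling by Lemma \ref{fill}, and call the resulting triangulation $G_j$. Each circle gains neighbours at no more than two stages, so the union $G$ of the $G_j$ is a packed triangulation. Up to a countable set, its accumulation set is the set $A_\infty$ of points which lie in an interstice of every generation.

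\medskip\noindent{\bf The dimension.}
The set $A_\infty$ is covered by $M_j$ sets of diameter $O(\rho_j\theta_j)$. Since $M_j\rho_j^2\lesssim1$, this diameter is $O(M_j^{-3/2})$, and so $\dim A\le2/3$.

For the lower bound, let $\mu$ give mass $1/M_j$ to each interstice of generation $j$. A ball $B$ of radius $t\in[\rho_{j+1},\rho_j]$ meets boundedly many of these interstices. In each of them it meets a proportion $O(t/(\rho_j\theta_j))$ of the next generation. Indeed, if $t\ge r\rho_j$, it meets $O(t/(r\rho_j))$ of the $\asymp\theta_j/r$ sites. If $t<r\rho_j$, it meets $O(1)$ sites and a proportion $O((t/(r\rho_j))^2)$ of the interstices in each. Therefore
$$ \mu(B)\lesssim\frac1{M_j}\min\Big\{1,\frac t{\rho_j\theta_j}\Big\}\le\frac1{M_j}\Big(\frac t{\rho_j\theta_j}\Big)^{2/3}\lesssim j^{2/3}(M_j\rho_j^2)^{-1/3}\,t^{2/3}. $$
By \eqref{choice} and $t\le\rho_j$, this is at most $t^{2/3-o(1)}$ as $t\to0$. Hence $\dim A=2/3$.

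\medskip\noindent{\bf Recurrence.}
Fix $j$. Let $\chi:\R\to[0,1]$ be a Lipschitz function, not depending on $j$, which is $0$ on $[1/2,2]$ and $1$ outside $[1/3,3]$. Define $b$ on the vertices of $G$ as follows. On a row disc placed in generation $j$, whose centre in the strip is $\zeta$, put $b=\chi(\theta\operatorname{Re}\zeta)$. Put $b=0$ on all discs inside the sites of generation $j$, and $b=1$ on all other discs.

An edge along which $b$ changes joins a row disc to another row disc or to $u$ or $v$, and its two faces are gaps of the rows which were never filled. In one interstice of generation $j$ there are three kinds of such edges:
\begin{itemize}
\item $O(m^2/\theta)$ edges of conductance $\asymp1$, along which $b$ changes by $O(\theta/m)$;
\item $O(m/\theta)$ edges within the extreme rows, of conductance $\asymp\alpha(r)$, along which $b$ changes by $O(\theta/m)$;
\item $O(m/\theta)$ edges to $u$ or $v$, of conductance $\asymp\beta(r)\lesssim r$.
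\end{itemize}
Their total energy is $O(\theta+r\alpha(r)/\theta+mr/\theta)=O(\theta)$. Thus $\cE(b)\lesssim M_j\theta_j\le1/j$.

Finally, $G_j$ has finitely many accumulation points, so by hypothesis its $\Phi$-walk is recurrent. Fix a vertex $o$ of the initial hexagonal packing. Take a finitely supported function $a$ on $G_j$ with values in $[0,1]$, with $a(o)=1$, and with energy at most $1/j$ in $G_j$. Extend it by zero. If an edge of $G$ is absent from $G_j$, or has a different conductance there, then $b=0$ at both of its endpoints. Hence $\min\{a,b\}$ is finitely supported, equals $1$ at $o$, and has energy $O(1/j)$ in $G$. By Proposition \ref{network}, the $\Phi$-walk on $G$ is recurrent. \qed

\end{document}
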